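\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[$C^*$-Nuclearity of the Cuntz Operator System]{A Short Proof of the
$C^*$-Nuclearity of the Cuntz Operator System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paulsen and Zheng proved that the operator system $\cl S_n$ spanned by the
Cuntz isometries is $C^*$-nuclear, and obtained with it a version of Ando's
theorem for dual row contractions and a proof that $\cl O_n$ is nuclear. We give
a short, self-contained proof of these results for $2\le n\le\infty$. It consists
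of Gaussian elimination in a finite tridiagonal matrix, followed by averaging
the pivots. We also prove directly that the dual of $\cl S_n$, in its
realization inside $M_{n+1}$, is $C^*$-nuclear.
\end{abstract}
\maketitle

\section{Introduction}

For $2\le n\le\infty$, the Cuntz algebra $\cl O_n$ \cite{CUN77} is the universal
unital $C^*$-algebra with $n$ generators $S_i$ satisfying $S_i^*S_j=\delta_{ij}I$
and, when $n$ is finite, $\sum_iS_iS_i^*=I$. Following Zheng \cite{ZHE14}, we
write $\cl S_n$ for the linear span of $I$, the $S_i$ and their adjoints.

The main theorem of Paulsen and Zheng \cite{PZ15} says that
\[ \cl S_n\otimes_{\min}\cl A=\cl S_n\otimes_{\max}\cl A \]
for every unital $C^*$-algebra $\cl A$. They give two proofs, which are the only
ones we know of. The first assumes that $\cl O_n$ is nuclear, passes to the
Toeplitz--Cuntz algebra, and uses a refinement of Bunce's dilation theorem. The
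second does not assume nuclearity, and so reproves it. It presents $\cl S_n$ as a
quotient of an operator system $\cl E_n\subseteq M_{n+1}$ \cite{ZHE14}, shows
that $\cl E_n$ is $C^*$-nuclear, and uses projectivity of the max tensor product
to reach a matrix completion problem of Ando type. That problem is solved by
moving to the Fock representation, shorting an infinite operator matrix, and
checking with a Neumann series that the short belongs to $\cl A$.

The proof given here uses no quotients, dilations, Fock space or shorted
operators, and nothing about the AF core of $\cl O_n$. It rests on two
observations. First, if $X=\sum_iS_i\otimes a_i^*$, then $c\mapsto X^*cX$ maps
$I\otimes\cl A$ into itself. The classical \emph{one-variable} recursion
$b_{k+1}=a-X^*b_k^{-1}X$ therefore never leaves $\cl A$. Second, there is no need
to know whether this recursion converges. The completion problem is convex, and
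the mean of finitely many $b_k$ solves it up to a small telescoping error.

The ingredients have a long history. Schur complements of tridiagonal Toeplitz
matrices underlie Ando's original theorem \cite{AND73}, and the recursion is the
basic iteration for the matrix equation $b+X^*b^{-1}X=a$ \cite{ERR93,GL99}. The
one-variable Ando theorem inside a $C^*$-algebra is due to Farenick, Kavruk and
Paulsen \cite{FKP11}. With coefficients in $B(\cl H)$, the several-variable
theorem is essentially the degree one case of Popescu's Fej\'er--Riesz theorem
\cite{POP95}, which Arora \cite{ARO22} proved using Schur complements on Fock
space. With matrix coefficients it is closely related to Lehner's norm formula
\cite{LEH99}. What we believe to be new is the route through the two observations
above.

In section 2, we prove the Ando type theorem. In section 3, we read off from it
that $\cl S_n$ is $C^*$-nuclear. In section 4, we deduce that $\cl O_n$ is
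nuclear. Section 5, which is not needed for these results, supplies the direct
proof for the dual operator system that was sought in \cite[Remark 5.10]{PZ15}.

We close the introduction with the definitions and standard facts that we use.
We write $x\gg0$ if $x\ge\epsilon1$ for some $\epsilon>0$, and $\odot$ denotes the
algebraic tensor product.

\begin{defn}\cite{KPTT11}
Let $\cl S$ be an operator system in a unital $C^*$-algebra $\cl B$, and let
$\cl A$ be a unital $C^*$-algebra. An element
$x\in M_p(\cl S\odot\cl A)=\cl S\odot M_p(\cl A)$ is \textbf{min-positive} if it is
positive in the spatial tensor product $\cl B\otimes_{\min}M_p(\cl A)$. It is
\textbf{max-positive} if for each $\epsilon>0$ we can write
$x+\epsilon1=\alpha(P\otimes Q)\alpha^*$, where $P$ and $Q$ are positive matrices
over $\cl S$ and $\cl A$, and $\alpha$ is a scalar matrix. These are the positive
cones of $\cl S\otimes_{\min}\cl A$ and $\cl S\otimes_{\max}\cl A$, and the first
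contains the second. If they agree for all $p$ and $\cl A$, then $\cl S$ is
\textbf{$C^*$-nuclear}.
\end{defn}

Taking $\alpha=\sum_ie_i^*\otimes e_i^*\otimes I_p$, we see that
\begin{equation}\label{PQ}
\sum_{i,j}P_{ij}\otimes Q_{ij}\ \text{ is max-positive whenever }
P\in M_k(\cl S)^+,\ Q\in M_k(M_p(\cl A))^+.
\end{equation}

\begin{lemma}[Cholesky]\label{chol}
Let $c\gg0$ and $d=d^*$. The block operator matrix
$\left(\begin{smallmatrix}c&y\\y^*&d\end{smallmatrix}\right)$ is $\ge0$
(respectively, $\gg0$) if and only if $d-y^*c^{-1}y$ is.
\end{lemma}

Indeed, the matrix equals $R^*\bigl(c\oplus(d-y^*c^{-1}y)\bigr)R$ with
$R=\left(\begin{smallmatrix}1&c^{-1}y\\0&1\end{smallmatrix}\right)$ invertible.
The next two facts, due to Arveson and to Choi, are used only in section 4.

\begin{prop}\cite[Chapters 3 and 7]{PAU02}\label{standard}
Let $\cl B$ be a unital $C^*$-algebra.
\begin{enumerate}
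\item A unital completely positive map from an operator system in $\cl B$ to
$B(\cl H)$ extends to a unital completely positive map $\Phi:\cl B\to B(\cl H)$.
\item Such a map satisfies $\Phi(y)^*\Phi(y)\le\Phi(y^*y)$. The elements $y$ for
which equality holds at both $y$ and $y^*$ form a $C^*$-subalgebra, the
multiplicative domain, on which $\Phi$ is a $*$-homomorphism.
\end{enumerate}
\end{prop}

\section{Ando's Theorem for Dual Row Contractions}

Fix $2\le n\le\infty$ and a unital $C^*$-algebra $\cl A$, which we identify with
$I\otimes\cl A\subseteq\cl O_n\otimes_{\min}\cl A$. Every self-adjoint element of
$\cl S_n\odot\cl A$ has the form
\begin{equation}\label{form}
x=a+X+X^*,\qquad X=\sum_{i=1}^mS_i\otimes a_i^*,
\end{equation}
with $m\le n$ finite and $a=a^*,a_1,\dots,a_m\in\cl A$. Since
$S_i^*S_j=\delta_{ij}I$,
\begin{equation}\label{key}
X^*cX=\sum_{i=1}^ma_ica_i^*\in\cl A\qquad\text{for all }c\in\cl A.
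\end{equation}
For self-adjoint $b,c\in\cl A$, put
\[
\Gamma(c,b)=\begin{pmatrix}
c&a_1&\cdots&a_m\\
a_1^*&b&&\\
\vdots&&\ddots&\\
a_m^*&&&b
\end{pmatrix}\in M_{m+1}(\cl A),
\]
where blank entries are zero. Lemma \ref{chol}, with the two blocks interchanged,
shows that for $b\gg0$,
\begin{equation}\label{arrow}
\Gamma(c,b)\ge0\quad\Longleftrightarrow\quad c\ge X^*b^{-1}X.
\end{equation}

\begin{lemma}\label{pivots}
If $a+X+X^*\gg0$, then
\[ b_0=a,\qquad b_{k+1}=a-X^*b_k^{-1}X \]
defines a sequence in $\cl A$ with $b_k\gg0$ for every $k$.
\end{lemma}

\begin{proof}
Suppose that $a+X+X^*\ge\epsilon1$ with $\epsilon>0$. For $z\in\bb T$,
universality gives an automorphism $S_i\mapsto zS_i$ of $\cl O_n$, so
$a+zX+\bar zX^*\ge\epsilon1$. The scalar matrix $(z^{j-l})_{j,l=1}^r$ is positive,
and its integral for normalized Haar measure $dz$ is the identity. Hence
\[
H_r:=\begin{pmatrix}
a&X&&\\
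X^*&a&\ddots&\\
&\ddots&\ddots&X\\
&&X^*&a
\end{pmatrix}
=\int_{\bb T}(z^{j-l})_{j,l=1}^r\otimes(a+zX+\bar zX^*)\,dz\ \ge\ \epsilon1 .
\]
Let $H_r(c)$ be this matrix with its upper left entry replaced by $c$. If
$H_r(c)\gg0$ and $r\ge2$, then $c\gg0$, and $H_{r-1}(a-X^*c^{-1}X)\gg0$ by Lemma
\ref{chol}. Starting from $H_{k+1}(b_0)=H_{k+1}$ and repeating this step $k$ times,
we arrive at $b_k=H_1(b_k)\gg0$. Each $b_k$ lies in $\cl A$ by \eqref{key}.
\end{proof}

\begin{thm}\label{ando}
If $a+X+X^*\gg0$, then there is a self-adjoint $b\in\cl A$ with
$\Gamma(a-b,b)\gg0$. In particular, $b\gg0$ and $a-b\gg0$.
\end{thm}

\begin{proof}
Choose $\epsilon>0$ so that $a'=a-3\epsilon1$ still satisfies $a'+X+X^*\gg0$, and
let $(b_k)$ be the sequence that Lemma \ref{pivots} gives for $a'$. By
\eqref{arrow}, $\Gamma(a'-b_{k+1},b_k)\ge0$ for all $k$. Fix an integer
$N\ge\|b_0\|/\epsilon$ and average over $0\le k<N$. With
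$\bar b=\frac1N\sum_{k=0}^{N-1}b_k$, the result is
\[ \Gamma\Bigl(a'-\bar b+\frac{b_0-b_N}{N},\ \bar b\Bigr)\ge0 . \]
Since $(b_0-b_N)/N\le b_0/N\le\epsilon1$, we have
$\Gamma(a-2\epsilon1-\bar b,\bar b)\ge0$. Adding $\epsilon$ times the identity
matrix gives $\Gamma(a-b,b)\ge\epsilon1$ for $b=\bar b+\epsilon1$.
\end{proof}

In the terminology of \cite{PZ15}, $(a_1,\dots,a_m)$ is a \emph{dual row
contraction} when $1+X+X^*\ge0$, and a \emph{strict} one when $1+X+X^*\gg0$. We
recover \cite[Theorem 3.10]{PZ15}.

\begin{cor}
For a strict dual row contraction in a unital $C^*$-algebra $\cl A$, there is
$b\in\cl A$ such that $b$, $1-b$ and $\Gamma(1-b,b)$ are all $\gg0$. For a dual row
contraction in a von Neumann algebra $\cl M$, there is $b\in\cl M$ such that all
three are $\ge0$.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{ando} with $a=1$. For the second, use the
theorem with $a=(1+\frac1k)1$ for $k=1,2,\dots$. The resulting elements of $\cl M$
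lie between $0$ and $2$, so they have a weak* cluster point $b$. It satisfies
$\Gamma(1-b,b)\ge0$ because $M_{m+1}(\cl M)^+$ is weak* closed.
\end{proof}

\section{The $C^*$-Nuclearity of $\cl S_n$}

It remains to complete a square. The matrices $P$ and $Q$ below are adapted from
those used for $\cl E_n$ in \cite[Proposition 3.3]{PZ15}.

\begin{thm}\label{main}
For $2\le n\le\infty$, the operator system $\cl S_n$ is $C^*$-nuclear.
\end{thm}

\begin{proof}
Let $x\in\cl S_n\odot M_p(\cl A)$ be min-positive. It is enough to show that
$x+\epsilon1$ is max-positive for each $\epsilon>0$, so we may assume $x\gg0$.
Write $x$ as in \eqref{form}, with coefficients in the $C^*$-algebra $M_p(\cl A)$.
By Theorem \ref{ando} and \eqref{arrow}, there is $b\gg0$ in $M_p(\cl A)$ with
\[ c:=a-b-\sum_{i=1}^ma_ib^{-1}a_i^*\ge0 . \]
Put $S_0=I$ and $a_0=b$. The matrices $P=(S_i^*S_j)_{i,j=0}^m$ and
$Q=(a_ib^{-1}a_j^*)_{i,j=0}^m$ are positive. Each entry of $P$ is $0$, $I$, $S_j$ or
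$S_i^*$, so $P\in M_{m+1}(\cl S_n)^+$. Finally,
\[
I\otimes c+\sum_{i,j=0}^mP_{ij}\otimes Q_{ij}
=c+b+X+X^*+\sum_{i=1}^ma_ib^{-1}a_i^*=x,
\]
and $x$ is max-positive by \eqref{PQ}.
\end{proof}

\section{The Nuclearity of $\cl O_n$}

We pass from $\cl S_n$ to $\cl O_n$ by Pisier's multiplicative domain method
\cite{PIS96}, as was done in \cite{FKP11} for free groups and, in dilation form,
in \cite[Lemma 2.2]{PZ15}. For finite $n$, the property of the generators being
used is their hyperrigidity \cite{ARV11}.

Let $\cl A$ be a unital $C^*$-algebra. We write $S_i$ for $S_i\otimes1$, and
$\cl P$ for the $*$-subalgebra of $\cl O_n\odot\cl A$ generated by $\cl A$ and the
$S_i$.

\begin{lemma}\label{rigid}
Let $\pi$ be a unital $*$-representation of $\cl O_n\odot\cl A$ on $\cl H$, and
put $T_i=\pi(S_i)$. If $\sum_iT_iT_i^*=I_{\cl H}$ in the strong operator topology,
then $\|\pi(u)\|\le\|u\|_{\min}$ for all $u\in\cl P$.
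\end{lemma}

\begin{proof}
Since $P\otimes Q=(P^{1/2}\otimes Q^{1/2})^2$ for positive matrices $P$ over
$\cl O_n$ and $Q$ over $\cl A$, the map $\pi$ is completely positive on
$\cl S_n\otimes_{\max}\cl A$. By Theorem \ref{main} and Proposition
\ref{standard}, its restriction to this operator system extends to a unital
completely positive map $\Phi:\cl O_n\otimes_{\min}\cl A\to B(\cl H)$. For every
finite set $F$ of indices other than $i$,
\[
T_iT_i^*\le\Phi(S_iS_i^*)\le I_{\cl H}-\sum_{j\in F}\Phi(S_jS_j^*)
\le I_{\cl H}-\sum_{j\in F}T_jT_j^* .
\]
As $F$ increases, the right side tends to $T_iT_i^*$, so
$\Phi(S_iS_i^*)=T_iT_i^*$. Also $\Phi(S_i^*S_i)=I_{\cl H}=T_i^*T_i$. The
multiplicative domain of $\Phi$ thus contains every $S_i$, and it contains $\cl A$
because $\Phi=\pi$ there. Hence $\Phi$ is a $*$-homomorphism on
$\cl O_n\otimes_{\min}\cl A$, and it agrees with $\pi$ on $\cl P$.
\end{proof}

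\begin{thm}
For $2\le n\le\infty$, the $C^*$-algebra $\cl O_n$ is nuclear.
\end{thm}

\begin{proof}
Since $\cl P$ is dense in $\cl O_n\odot\cl A$ for the maximal $C^*$-norm, it
suffices to show that $\|\pi(u)\|\le\|u\|_{\min}$ for each $u\in\cl P$ and each
unital $*$-representation $\pi$. For finite $n$, this is Lemma \ref{rigid}.

For $n=\infty$, fix an expression for $u$ and a generator $S_l$ that does not occur
in it. Put $T_i=\pi(S_i)$, let $\cl D$ be the orthogonal complement of the ranges
of all the $T_i$, and let $\cl L$ be the closed span of the spaces $T_l^k\cl D$,
$k\ge0$. Since $T_l^*\cl D=0$, the space $\cl L=\cl D\oplus T_l\cl L$ reduces $T_l$.
It also reduces $\pi(\cl A)$, because $\pi(\cl A)$ commutes with every $T_i$ and
$T_i^*$. Therefore
\[ T_l'=I_{\cl L}\oplus T_l|_{\cl L^\perp} \]
is an isometry commuting with $\pi(\cl A)$, and its range is
$\cl L\oplus T_l\cl L^\perp=\cl D\oplus T_l\cl H$. Replacing $T_l$ by $T_l'$ gives
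isometries whose ranges are orthogonal and span $\cl H$. Together with
$\pi|_{\cl A}$, they define by universality a representation $\pi'$ of
$\cl O_\infty\odot\cl A$ to which Lemma \ref{rigid} applies, and $\pi'(u)=\pi(u)$.
\end{proof}

\begin{remark}
The replacement of $T_l$ is the usual Schr\"oder--Bernstein construction. Some such
step is needed: the generators of $\cl O_\infty$ are not hyperrigid
\cite{MS98,KIM19}, so $\Phi$ need not be multiplicative for an arbitrary $\pi$. The
same step completes the case $n=\infty$ of \cite[Lemma 2.2]{PZ15}, whose proof in
the arXiv version invokes only the inequalities $\sum_{i\le k}S_iS_i^*\le I$.
\end{remark}

\section{The Dual Operator System}

Let $n$ be finite, and let
$E_n'=\Span\{I_{n+1},E_{0i},E_{i0}:1\le i\le n\}\subseteq M_{n+1}$. Paulsen and Zheng
identify $E_n'$ with the dual of $\cl S_n$, and infer that it is $C^*$-nuclear from
Kavruk's duality theorem \cite{KAV14}. Here is a direct proof, based on a
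truncation of Popescu's Poisson kernel \cite{POP99}.

\begin{thm}
The operator system $E_n'$ is $C^*$-nuclear.
\end{thm}

\begin{proof}
As before, it suffices to treat an element $x\gg0$ of $E_n'\odot M_p(\cl A)$. It has
the form $\Gamma(a,a)$ with $m=n$, so $a\gg0$, and
$d=a-\sum_ia_ia^{-1}a_i^*\gg0$ by Lemma \ref{chol}. Put $t_i=a_ia^{-1}$ and
$\Psi(c)=\sum_it_ict_i^*$. Then $\Psi(a)=a-d\le\theta a$ for some $0<\theta<1$, and
hence
\[ c_N:=\sum_{k=0}^N\Psi^k(d)=a-\Psi^{N+1}(a)\longrightarrow a
\quad\text{in norm.} \]

Index matrices by the words $\mu$ of length at most $N$ in $1,\dots,n$. Put
$t_\emptyset=1$ and $t_{i\mu}=t_it_\mu$, and let $Q=(t_\mu dt_\nu^*)_{\mu,\nu}\ge0$.
Let $W$ be the matrix over $E_n'$ with entry $E_{0i}$ in position $(i\nu,\nu)$ for
all $i$ and $|\nu|<N$, and zeros elsewhere. Then $W^2=0$, and $WW^*$ is diagonal
with entries $0$ and $E_{00}$. So $(W+W^*)^2=WW^*+W^*W$ is a sum of two mutually
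orthogonal projections, and $P=1+W+W^*\ge0$. By \eqref{PQ},
\[
\sum_{\mu,\nu}P_{\mu\nu}\otimes Q_{\mu\nu}
=I_{n+1}\otimes c_N+\sum_{i=1}^n\bigl(E_{0i}\otimes t_ic_{N-1}
+E_{i0}\otimes c_{N-1}t_i^*\bigr)
\]
is max-positive. Its coefficients converge in norm to those of $x$. In an operator
system tensor product we have $\|s\otimes c\|\le\|s\|\|c\|$, and the positive cones
are norm closed \cite{KPTT11}. Thus $x$ is max-positive.
\end{proof}

\end{document}
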